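\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Mixed weak estimates without principal cubes]{Mixed weak estimates of Sawyer type without principal cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25}
\keywords{Mixed weak type inequalities, Orlicz maximal operators, Muckenhoupt weights}

\begin{abstract}
We give a short proof of Berra's mixed weak type inequality for the maximal operator $M_\Phi$, where $\Phi(t)=t^r(1+\log^+t)^\delta$ and the weights satisfy $u,v^r\in A_1$. It includes a new proof of Sawyer's inequality for the Hardy--Littlewood maximal operator in $\R^n$. The tools are the reverse H\"older inequality and the finite Vitali covering lemma. No dyadic grids, stopping times or sparse families are needed.
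\end{abstract}

\maketitle

\section*{Introduction}

In 1985 Sawyer \cite{Sawyer} showed that, for $n=1$ and $u,v\in A_1$, the Hardy--Littlewood maximal operator satisfies
\begin{equation}\label{sawyer}
uv\left(\left\{x\in\R^n:\frac{M(fv)(x)}{v(x)}>t\right\}\right)\leq\frac Ct\int_{\R^n}|f|\,uv\,dx,\qquad t>0.
\end{equation}
Cruz-Uribe, Martell and P\'erez \cite{CMP} obtained \eqref{sawyer} in every dimension, and Li, Ombrosi and P\'erez \cite{LOP} relaxed the hypothesis on $v$ to $v\in A_\infty$. The obstacle is that $uv$ need not be locally integrable, as $u=v=|x|^{-n/2}$ shows, so the usual covering argument cannot be run with the measure $uv\,dx$. These three papers get around it with several stopping time constructions, known as principal cubes. The sparse method of Caldarelli and Rivera-R\'ios \cite{CRR} works under hypotheses that force $uv\in A_\infty$, and so does not reach this situation.

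Berra \cite{Berra} adapted the principal cubes to Orlicz maximal operators and proved the following theorem, stated there for bounded $f$ with compact support. Variants with the measure $uv^r\,dx$ were studied afterwards in \cite{BCP,Berra2}.

\begin{teo}\label{main}
Let $\Phi(t)=t^r(1+\log^+t)^\delta$ with $r\geq1$ and $\delta\geq0$. Suppose that $u,v^r\in A_1$ and put $w=1/\Phi(v^{-1})$. Then, for all measurable $f$ and all $t>0$,
\[
uw\left(\left\{x\in\R^n:\frac{M_\Phi(fv)(x)}{v(x)}>t\right\}\right)\leq C\int_{\R^n}\Phi\left(\frac{|f|v}{t}\right)u\,dx,
\]
where $C$ depends only on $n$, $r$, $\delta$, $[u]_{A_1}$ and $[v^r]_{A_1}$.
\end{teo}

The purpose of this note is to prove Theorem~\ref{main} directly, without assuming \eqref{sawyer}, which is the case $\Phi(t)=t$. First, a pointwise inclusion replaces $M_\Phi$ by $M$. Next, where $w\approx2^k$ we trade $uw$ for $2^{k(1-\e)}uw^\e$, to which Vitali's lemma does apply. After this, $u$ enters only through its infima over cubes, and we remove it by integrating over its level sets. What is left involves a single weight and follows from an ordinary weak type $(1,1)$ bound. These last two steps take the place of the principal cubes.

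Several ingredients are borrowed. Slicing according to the size of the weight is Sawyer's first step. The fact that $uw^\e\in A_1$ for small $\e$ is \cite[Lemma 2.3]{CMP}, where it serves for extrapolation. The submultiplicativity of $\Phi$ is used, cube by cube, in \cite{Berra}. Comparing the averages of the function with those of the weight is an idea of \cite{LOP}, where cubes are sorted by this ratio. Integration over level sets is familiar from proofs of Carleson's embedding theorem, and Lemma~\ref{packing} ends with Kolmogorov's classical computation. I have not found this combination in the literature.

Section~\ref{prelim} fixes notation and records the two classical facts that we need. Section~\ref{lemmas} contains two lemmas, and Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Preliminaries and classical facts}\label{prelim}

Cubes are open, with sides parallel to the axes, and $3Q$ is the cube concentric with $Q$ and three times as wide. A \emph{weight} is a locally integrable function $\sigma$ that is positive almost everywhere. We write
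\[
\sigma(E)=\int_E\sigma\,dx,\qquad \avg{h}_Q=\frac1{|Q|}\int_Qh\,dx,\qquad \sigma_Q=\operatorname*{ess\,inf}_Q\sigma .
\]
Thus $\sigma_Q$ is an infimum, not an average. We have $\sigma_{3Q}\leq\sigma_Q$, and if $x$ is a Lebesgue point of $\sigma$, then $\sigma_Q\leq\sigma(x)$ for every cube $Q\ni x$. The maximal operators are
\[
Mf(x)=\sup_{Q\ni x}\avg{|f|}_Q,\qquad M_\Phi f(x)=\sup_{Q\ni x}\ \inf\{\lambda>0:\avg{\Phi(|f|/\lambda)}_Q\leq1\}.
\]

A weight $\sigma$ belongs to $A_1$ if $\avg{\sigma}_Q\leq C\sigma_Q$ for all cubes $Q$, and $[\sigma]_{A_1}$ is the least such $C$. In particular $\sigma_Q>0$. The reverse H\"older inequality (\cite{CF}, or \cite[Chapter 7]{Duo}) says that for $\sigma\in A_1$ there are $p>1$ and $C$, depending only on $n$ and $[\sigma]_{A_1}$, such that
\begin{equation}\label{RH}
\avg{\sigma^p}_Q^{1/p}\leq C\sigma_Q\qquad\text{for every cube }Q.
\end{equation}
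This is the only result of weighted theory that we quote. We use Vitali's lemma in the following form.

\begin{lema}\label{vitali}
If $\sigma$ is a weight and $\cF$ is any family of cubes, then
\[
\sigma\Big(\bigcup_{Q\in\cF}Q\Big)\leq\sup_{\cQ}\sum_{Q\in\cQ}\sigma(3Q),
\]
where $\cQ$ runs over the finite, pairwise disjoint subfamilies of $\cF$.
\end{lema}

\begin{proof}
A compact subset $K$ of the union is covered by finitely many cubes of $\cF$. Select a largest one, discard those that meet it, and repeat. The selected cubes are disjoint and their triples cover $K$. Now take the supremum over $K$.
\end{proof}

\section{Auxiliary lemmas}\label{lemmas}

The first lemma contains everything we need to know about $\Phi$.

\begin{lema}\label{reduction}
Let $\Phi$, $v$ and $w$ be as in Theorem~\ref{main}. Then $w\in A_1$, with $[w]_{A_1}$ bounded in terms of $n$, $r$, $\delta$ and $[v^r]_{A_1}$. Moreover, for every measurable $g$,
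\[
\{M_\Phi g>v\}\subseteq\{M(\Phi(|g|))>w\}.
\]
\end{lema}

\begin{proof}
Since $1+\log^+(ab)\leq(1+\log^+a)(1+\log^+b)$, we have $\Phi(ab)\leq\Phi(a)\Phi(b)$. If $M_\Phi g(x)>v(x)$, then some cube $Q\ni x$ satisfies
\[
1<\avg{\Phi(|g|/v(x))}_Q\leq\Phi(1/v(x))\,\avg{\Phi(|g|)}_Q=\frac{\avg{\Phi(|g|)}_Q}{w(x)}.
\]
This gives the inclusion.

Now let $p$ be the exponent in \eqref{RH} for $\sigma=v^r$, and note that $\Phi(a)\leq Ca^{rp}$ for $a\geq1$. Fix a cube $Q$. As $\Phi$ is increasing and continuous, $w_Q=1/\Phi(1/v_Q)$. Hence, almost everywhere in $Q$,
\[
\frac{w}{w_Q}=\frac{\Phi(1/v_Q)}{\Phi(1/v)}\leq\Phi\left(\frac v{v_Q}\right)\leq C\left(\frac v{v_Q}\right)^{rp}.
\]
Averaging over $Q$ and using \eqref{RH}, we get $\avg{w}_Q\leq Cw_Q$.
\end{proof}

The second lemma involves only one weight. It makes no assumption on how cubes from different families overlap.

\begin{lema}\label{packing}
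Let $w\in A_1$, let $0<\e<1$ and let $h\geq0$ be measurable. For each $k\in\Z$, let $\cQ_k$ be a finite family of pairwise disjoint cubes $Q$ satisfying
\begin{equation}\label{cubes}
\avg{h}_Q>2^k\qquad\text{and}\qquad w_Q\leq2^{k+1}.
\end{equation}
Then, with $C$ depending only on $n$, $\e$ and $[w]_{A_1}$,
\[
\sum_{k\in\Z}2^{k(1-\e)}\sum_{Q\in\cQ_k}w_Q^\e|Q|\leq C\int_{\R^n}h\,dx.
\]
\end{lema}

\begin{proof}
Define $G(x)=\sup_{Q\ni x}\avg{h}_Q/w_Q$, the supremum being over all cubes containing $x$. For $\lambda>0$, the set $\{G>\lambda\}$ is the union of the cubes with $w_Q|Q|<\lambda^{-1}\int_Qh$. Since $w(3Q)\leq3^n[w]_{A_1}w_Q|Q|$, Lemma~\ref{vitali} gives
\begin{equation}\label{weak}
w(\{G>\lambda\})\leq\frac C\lambda\int_{\R^n}h\,dx.
\end{equation}
By \eqref{cubes}, almost everywhere on a cube $Q\in\cQ_k$ we have $G>1/2$ and $2^k<w_QG\leq wG$. The cubes of $\cQ_k$ are disjoint, so
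\[
\sum_{Q\in\cQ_k}w_Q^\e|Q|\leq\int_{\{G>1/2,\ wG>2^k\}}w^\e\,dx .
\]
Multiply by $2^{k(1-\e)}$ and sum the geometric series under the integral sign:
\[
\sum_{k\in\Z}2^{k(1-\e)}\sum_{Q\in\cQ_k}w_Q^\e|Q|\leq C\int_{\{G>1/2\}}(wG)^{1-\e}w^\e\,dx=C\int_{\{G>1/2\}}G^{1-\e}w\,dx.
\]
By \eqref{weak}, the last integral is
\[
(1-\e)\int_0^\infty\lambda^{-\e}\,w\big(\{G>\max(\lambda,\tfrac12)\}\big)\,d\lambda\leq C\int_0^\infty\frac{\lambda^{-\e}\,d\lambda}{\max(\lambda,\frac12)}\int_{\R^n}h\,dx,
\]
and the integral in $\lambda$ converges because $0<\e<1$.
\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $h=\Phi(|f|v/t)$. By Lemma~\ref{reduction} with $g=fv/t$, we know that $w\in A_1$ and that it suffices to prove
\begin{equation}\label{goal}
uw(\{Mh>w\})\leq C\int_{\R^n}hu\,dx.
\end{equation}

Let $p$ be the exponent in \eqref{RH} for $\sigma=u$, and set $\e=1-1/p$. By H\"older's inequality, every cube $Q$ satisfies
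\begin{equation}\label{holder}
\int_{3Q}uw^\e\,dx\leq|3Q|\,\avg{u^p}_{3Q}^{1/p}\avg{w}_{3Q}^\e\leq Cu_Qw_Q^\e|Q|.
\end{equation}

For $k\in\Z$, let $E_k=\{Mh>w\}\cap\{2^k<w\leq2^{k+1}\}$, and let $\cF_k$ be the family of all cubes satisfying \eqref{cubes}. If $x\in E_k$ is a Lebesgue point of $w$, there is a cube $Q\ni x$ with $\avg{h}_Q>w(x)>2^k$, and also $w_Q\leq w(x)\leq2^{k+1}$. So $\cF_k$ covers $E_k$ up to a null set. Lemma~\ref{vitali} with $\sigma=uw^\e$, together with \eqref{holder}, yields
\[
uw(E_k)\leq2^{(k+1)(1-\e)}\int_{E_k}uw^\e\,dx\leq C\,2^{k(1-\e)}\sup_{\cQ_k}\sum_{Q\in\cQ_k}u_Qw_Q^\e|Q|,
\]
where $\cQ_k$ runs over the finite, pairwise disjoint subfamilies of $\cF_k$. The sets $E_k$ cover $\{Mh>w\}$ up to a null set. Hence \eqref{goal} will follow once we bound
\[
S=\sum_{k\in\Z}2^{k(1-\e)}\sum_{Q\in\cQ_k}u_Qw_Q^\e|Q|
\]
by $C\int hu$, uniformly in the choice of the families $\cQ_k$.

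Fix $s>0$. If $Q\in\cQ_k$ and $u_Q>s$, then $h=h\chi_{\{u>s\}}$ almost everywhere on $Q$, so \eqref{cubes} still holds with $h\chi_{\{u>s\}}$ in place of $h$. Thus Lemma~\ref{packing} applies to this function and the families $\{Q\in\cQ_k:u_Q>s\}$. Writing $u_Q=\int_0^{u_Q}ds$ and using Tonelli's theorem, we conclude that
\begin{align*}
S&=\int_0^\infty\sum_{k\in\Z}2^{k(1-\e)}\sum_{Q\in\cQ_k,\ u_Q>s}w_Q^\e|Q|\,ds\\
&\leq C\int_0^\infty\int_{\{u>s\}}h\,dx\,ds=C\int_{\R^n}hu\,dx.\qedhere
\end{align*}
\end{proof}

\end{document}
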